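\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{eg}[lemma]{Example}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\vir}{\mathrm{vir}}

\title{Rationally connected symplectic hypersurfaces\\ and surface groups}
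\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed symplectic $4$-manifold containing a symplectic sphere with trivial
normal bundle is a blown-up ruled surface, by a theorem of McDuff. We extend this
theorem to all dimensions at the level of the fundamental group. If a closed
symplectic manifold contains a hypersurface with trivial normal bundle which is a
projective space, a flag manifold or a rational $4$-manifold, then its
fundamental group is that of a closed orientable surface. The ambient manifold is
not assumed to be minimal, semipositive or K\"ahler. If the hypersurface is a
projective space and the manifold is minimal, we show moreover that the manifold
is homotopy equivalent to a projective bundle over a surface.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textit{symplectic hypersurface} in a symplectic manifold $(X^{2n},\omega)$ is
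a closed connected symplectic submanifold $F$ of real codimension $2$. When its
normal bundle is trivial, $F$ has a neighbourhood $F\times D^2$, so it looks like
a regular fiber of a map from $X$ to a surface. How much of this picture survives
far from $F$ depends on $F$. Gompf's construction (\cite{gompf}) realizes every
finitely presented group by a closed symplectic $4$-manifold containing a
symplectic torus with trivial normal bundle. If instead $F$ is a sphere, McDuff
(\cite{mcduffruled}) proved that $X$ is a blow-up of an $S^2$-bundle over a
surface, with $F$ as a fiber.\\

This paper is about the problem of extending McDuff's theorem to higher
dimensions. Algebraic geometry suggests what to expect. A smooth rationally
connected divisor with trivial normal bundle in a projective manifold $X$ is a
fiber of a map from $X$ to a curve, and this map is an isomorphism on fundamental
groups (\cite{kollar}). In the symplectic category there is no evident way to
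produce such a map when $n>2$. A generic almost complex structure has no complex
hypersurfaces, and holomorphic spheres do not satisfy positivity of intersections
with each other.

Holomorphic spheres in $F$ are known to propagate through $X$, and to make $X$
uniruled (McDuff \cite{mcduffcontact}, Li and Ruan \cite{liruan}). This alone
does not restrict $\pi_1(X)$, as the products $Y\times S^2$ show. The known
restrictions concern the case where $X$ itself is rationally connected, which
happens for instance when $F$ is a projective space with positive normal bundle
(\cite{huruan}). Pieloch (\cite{pieloch}) proved that $\pi_1(X)$ is then finite,
and Li and Pusey-Nazzaro (\cite{lipusey}) recently bounded its order. For
trivial normal bundle and $n>2$ we are not aware of any earlier restriction on
$\pi_1(X)$.\\

We solve the problem for the fundamental group. A group is \textit{virtually a
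surface group} if a subgroup of finite index is the fundamental group of a closed
surface of positive genus. Rational connectedness is defined in terms of
Gromov--Witten invariants (Definition \ref{defrc}).

\begin{thmA}\label{A}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension
$2n\geq 4$, and let $F\subset X$ be a rationally connected symplectic
hypersurface with trivial normal bundle.
\begin{itemize}
\item[(i)] The group $\pi_1(X)$ is finite or virtually a surface group.
\item[(ii)] If $F$ is simply connected and has Todd genus $1$, then there are a
closed oriented surface $\Sigma$ and a map $f:X\longrightarrow\Sigma$ which is an
isomorphism on $\pi_1$, and which pulls back the class of a point to the
Poincar\'e dual of $F$.
\end{itemize}
\end{thmA}

Part (ii) applies to projective spaces, to flag manifolds with invariant K\"ahler
forms, and to all rational symplectic $4$-manifolds. For each of these $F$ it
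gives the complete list of fundamental groups, since $F\times\Sigma$ realizes
every genus. It is not enough to assume that $F$ is uniruled: multiplying Gompf's
examples by $S^2$ one obtains every group with $F=T^2\times S^2$.

Under a minimality assumption, which in dimension $4$ excludes blow-ups, we can
also determine the homotopy type.

\begin{thmA}\label{B}
In Theorem \ref{A}, let $F$ be $\CP^{n-1}$ with a multiple of the Fubini--Study
form, and let $\ell$ be the class of a line. Assume that no spherical class
$A\in H_2(X;\Z)$ satisfies $A\cdot F=0$ and $0<\omega(A)<\omega(\ell)$. Then $X$
is homotopy equivalent to the projectivization of a complex vector bundle of rank
$n$ over $\Sigma$.
\end{thmA}

The first part of Theorem \ref{A} is deduced from a criterion that does not
mention hypersurfaces. It is the next case after Pieloch's theorem, in which
$\gamma$ is the class of a point.

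\begin{thmA}\label{C}
Let $(X^{2n},\omega)$ be closed and connected, with $n\geq2$. Assume that some
genus $0$ Gromov--Witten invariant
$\langle \pt,\gamma,\alpha_3,\dots,\alpha_m\rangle_A$ with
$\gamma\in H^{2n-2}(X;\R)$ is non-zero. Then $\pi_1(X)$ is finite or virtually a
surface group.
\end{thmA}

The starting point is the maximum principle that Alboresi (\cite{alboresi}) uses
near the singular locus of a log-symplectic manifold, following
\cite{mcduffcontact}. On a cylindrical end over a cosymplectic manifold, a closed
holomorphic curve is confined to a single leaf. The complement of $F$ has an end
of this kind, with leaves parallel to $F$. Thus the spheres through a point near
$F$ sweep out a multiple of $F$. We lift the spheres to the universal cover, and
move the point to its images under the deck group. This shows that a compact lift
of $F$ is homologous to all of its translates. A theorem of Bowditch
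(\cite{bowditch}), from his work on the Seifert conjecture, then recognizes the
group up to finite index. Torsion is excluded by a topological version of the
algebro-geometric argument that rules out multiple fibers by means of
$\chi(\mathcal O)$. The idea of lifting spheres to the universal cover is also
the basis of \cite{pieloch}, and the proof of Theorem \ref{B} is in the spirit
of the Eliashberg--Floer--McDuff theorem (\cite{mcduffcontact}).

We do not obtain the whole of McDuff's theorem. Nothing is claimed about the
diffeomorphism type of $X$, or about its symplectic birational type.

\paragraph{Outline of the paper.}
In Section \ref{s2} we fix our conventions on Gromov--Witten invariants, and
attach to each invariant a homology class in the universal cover. In Section
\ref{s3} we compute this class in the presence of a hypersurface. In Section
\ref{s4} we prove Theorems \ref{C} and \ref{A}, and give two applications. In
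Section \ref{s5} we prove Theorem \ref{B}.

\section{Holomorphic spheres and the universal cover}\label{s2}

Throughout the paper $(X,\omega)$ is closed, connected and of dimension
$2n\geq4$. We write $\pi=\pi_1(X)$, and $p:\tX\longrightarrow X$ is the universal
cover. Homology and cohomology have real coefficients unless otherwise specified.

\subsection{Gromov--Witten invariants}

\paragraph{Virtual classes.}
Let $J$ be a compatible almost complex structure and let $A\in H_2(X;\Z)$. The
space $\Mb=\Mb_m(X,A,J)$ of stable $J$-holomorphic maps of genus $0$ in the class
$A$, with $m$ marked points, is compact and Hausdorff. It has evaluation maps
$\ev_i:\Mb\longrightarrow X$.

We use the virtual fundamental class constructed by Pardon (\cite{pardon},
Sections 5 and 9). It is a linear functional $\int_{\vir}$ on the \v{C}ech
cohomology of $\Mb$, which vanishes outside of degree $2n-6+2c_1(A)+2m$. The
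numbers
\[
\langle\alpha_1,\dots,\alpha_m\rangle_A
:=\int_{\vir}\ev_1^*\alpha_1\cup\dots\cup\ev_m^*\alpha_m
\]
are independent of $J$, and invariant under deformations of $\omega$. The
functional is defined by an atlas of finite dimensional charts, which is given by
local data on $X$. Its restriction to the compactly supported cohomology of an
open subset of $\Mb$ can be computed with any subatlas covering that subset, and
it is multiplicative under products of atlases. When the curves satisfying the
constraints are regular, transversely cut out and without automorphisms, the
invariant is their signed count.

\paragraph{Rational connectedness.}
We denote by $\pt$ the Poincar\'e dual of a point.

\begin{dfn}\label{defrc}
A closed connected symplectic manifold $(F,\omega_F)$ is \textit{rationally
connected} if there are a number $a>0$, and polynomials $\alpha_3,\dots,\alpha_m$
in $[\omega_F]$ and the Chern classes of $F$, such that
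\[
\sum_{\omega_F(B)=a}\langle\pt,\pt,\alpha_3,\dots,\alpha_m\rangle_B\neq0 .
\]
\end{dfn}

The sum is finite by Gromov compactness.

\begin{rk}
The usual definition asks for a single non-zero invariant with two point
insertions, the other insertions being arbitrary. Ours is more restrictive. It
involves only data that extend from a hypersurface with trivial normal bundle to
the ambient manifold.
\end{rk}

The manifolds in the next three examples are simply connected and have Todd
genus $1$.

\begin{eg}
The projective space is rationally connected, because
$\langle\pt,\pt\rangle_\ell=1$ and $\ell$ is the only class of its area. The same
holds for any form deformation equivalent to the standard one.
\end{eg}

\begin{eg}
Let $F$ be a flag manifold with an invariant K\"ahler form. The quantum product
of two Schubert classes is never zero (\cite{fultonwoodward}). Hence
$\langle\pt,\pt,\sigma\rangle_B>0$ for some $B\neq0$ and some Schubert class
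$\sigma$, say of degree $2j$. All invariants of Schubert classes are
non-negative, and $[\omega_F]^j$ is a combination with positive coefficients of
all Schubert classes of degree $2j$. So Definition \ref{defrc} holds with
$\alpha_3=[\omega_F]^j$ and $a=\omega_F(B)$.
\end{eg}

\begin{eg}
Let $F$ be a rational symplectic $4$-manifold, that is $\CP^2$, $S^2\times S^2$
or a symplectic blow-up of one of them. Then $\langle\pt,\pt\rangle_B=1$ for the
class of a line, or $\langle\pt,\pt,\pt\rangle_B=1$ for the class of the
diagonal. In dimension $4$ the genus $0$ invariants with only point insertions
are non-negative, by automatic transversality (\cite{hls}, \cite{mcsa}). Since
$\pt$ is a multiple of $[\omega_F]^2$, the manifold $F$ is rationally connected.
\end{eg}

\subsection{The class swept out by the spheres through a point}

Fix $J$, $A$, an integer $m\geq2$ and classes
$\alpha_3,\dots,\alpha_m\in H^*(X)$. The domain of an element of $\Mb$ is a tree
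of spheres, so it is simply connected. Therefore each element of $\Mb$ lifts to
$\tX$, and a lift is determined by the image of the first marked point. For
$K\subset\tX$, let $S(K)\subset\tX$ be the union of the images of the lifts whose
first marked point is mapped to $K$.

\begin{prop}\label{swept}
There is a class $\kappa\in H_{2n-2}(\tX)$ with the following properties.
\begin{itemize}
\item[(i)] It is invariant under the deck group $\pi$.
\item[(ii)] For all $\gamma\in H^{2n-2}(X)$, the value of $p^*\gamma$ on $\kappa$
is $\langle\pt,\gamma,\alpha_3,\dots,\alpha_m\rangle_A$.
\item[(iii)] If an open set $V\subset\tX$ contains $S(K)$ for some closed ball
$K$, then $\kappa$ lies in the image of $H_{2n-2}(V)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\G:=(\tX\times\tX)/\pi$, where $\pi$ acts diagonally. This is the manifold
of homotopy classes of paths in $X$, and it covers $X\times X$. Evaluating a lift
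at the first two marked points defines a map
\[
\Ev:\Mb\longrightarrow\G
\]
covering $(\ev_1,\ev_2)$. Equivalently, $\Ev$ assigns to a stable map the image
of a path joining the first two marked points in the domain. It is continuous,
because under Gromov convergence the image of such a path in the limit curve is
uniformly approximated by images of paths in the nearby curves.

Choose a compactly supported $2n$-form $\tau$ on $\tX$ with integral $1$. For a
closed $(2n-2)$-form $\beta$ on $\tX$, the sum
\[
\tau\boxtimes\beta:=\sum_{g\in\pi}g^*\tau\times g^*\beta
\]
is locally finite and $\pi$-invariant, so it defines a closed form on $\G$. Its
cohomology class depends only on the class of $\beta$. It does not depend on
$\tau$, since two choices of $\tau$ differ by the differential of a compactly
supported form. Define a linear functional on $H^{2n-2}(\tX)$ by
\[
\kappa(\beta):=\int_{\vir}\Ev^*[\tau\boxtimes\beta]\cup
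\ev_3^*\alpha_3\cup\dots\cup\ev_m^*\alpha_m .
\]

We have $\tau\boxtimes\beta=g^*\tau\boxtimes g^*\beta$, and $g^*\tau$ is again an
admissible choice. Hence $\kappa(g^*\beta)=\kappa(\beta)$, which is (i). If
$\beta=p^*\gamma$, then $\tau\boxtimes\beta$ is the pullback of the form
$p_*\tau\times\gamma$ on $X\times X$, and $p_*\tau$ represents $\pt$. This
gives (ii).

It remains to see that $\kappa$ is a homology class, and that it satisfies (iii).
Take $\tau$ supported in $K$. The map $K\times\tX\longrightarrow\G$ is proper, so
the preimage of $\Ev(\Mb)$ is compact. Let $R\subset\tX$ be its projection to the
second factor. Then $R$ is compact and $R\subset S(K)$. Given an open set
$V\supset S(K)$, choose a compact submanifold $Q\subset V$ of codimension $0$
containing $R$ in its interior.

A class that restricts to zero on $Q$ has a representative $\beta$ vanishing near
$R$. For such a representative $\tau\boxtimes\beta$ vanishes near $\Ev(\Mb)$, so
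$\kappa(\beta)=0$. Thus $\kappa$ factors through the restriction to the finite
dimensional space $H^{2n-2}(Q)$, and is given by an element of $H_{2n-2}(Q)$.
\end{proof}

\section{Hypersurfaces with trivial normal bundle}\label{s3}

In this section $F\subset X$ is a symplectic hypersurface with trivial normal
bundle. We identify a neighbourhood $U$ of $F$ with a symplectic product
$F\times D$, where $D\subset\C$ is an open disc, and we call the submanifolds
$F\times\{z\}$ \textit{leaves}. We fix a compatible almost complex structure
$J_F$ on $F$, and only consider structures $J$ that are equal to $J_F\oplus i$
on $U$.

\subsection{The maximum principle}

The end $U\setminus F$ of $X\setminus F$ is a cylinder over the cosymplectic
manifold $F\times S^1$, with cylindrical coordinate $-\log|z|$. This function is
harmonic along holomorphic curves. The next lemma is the resulting confinement
property (\cite{alboresi}, Section 4.5), in the form that we need.

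\begin{lemma}\label{trap}
Every $J$-holomorphic sphere has non-negative intersection number with $F$. If a
stable map in a class $A$ with $A\cdot F=0$ meets $U$, then its image lies in a
single leaf.
\end{lemma}

\begin{proof}
Let $v:S^2\longrightarrow X$ be holomorphic. Composing $v$ with the projection
$U\longrightarrow D$ gives a proper holomorphic map
$w:v^{-1}(U)\longrightarrow D$, whose degree is $[v]\cdot F$. If $w$ is constant
on a component of $v^{-1}(U)$, then this component is compact and open, so it is
all of $S^2$. In this case $v$ lies in a leaf, and $[v]\cdot F=0$. Otherwise
either $v$ misses $U$, or $w$ has positive degree.

If $A\cdot F=0$, it follows that each component of the stable map misses $U$ or
lies in a leaf. The domain is connected, and the lemma follows.
\end{proof}

\begin{prop}\label{compare}
Let $\iota:F\longrightarrow X$ be the inclusion, and let $A\neq0$ satisfy
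$A\cdot F=0$. Then for all $\gamma_2,\dots,\gamma_m\in H^*(X)$
\[
\langle\pt,\gamma_2,\dots,\gamma_m\rangle^X_A=
\sum_{\iota_*B=A}\langle\pt,\iota^*\gamma_2,\dots,\iota^*\gamma_m\rangle^F_B .
\]
\end{prop}

\begin{proof}
Let $D'$ be a smaller concentric disc. By Lemma \ref{trap}, the open set
$\mathcal O=\ev_1^{-1}(F\times D')$ of $\Mb_m(X,A,J)$ is
\[
\mathcal O=\bigsqcup_{\iota_*B=A}\Mb_m(F,B,J_F)\times D' .
\]
This decomposition is compatible with the virtual classes. Indeed, a chart for
$\Mb_m(F,B,J_F)$ is obtained by stabilizing the domain with local hypersurfaces
of $F$, and adding to the Cauchy--Riemann equation a finite dimensional space of
perturbations with values in $TF$. Pull these data back to $F\times D'$, and cut
them off in $U$. The $D$-component of a nearby perturbed solution is still
holomorphic, hence constant. The linearized operator acquires one more summand,
namely $\overline\partial$ on the trivial line bundle. In genus $0$ this summand
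is surjective, and its kernel consists of the constants. So $\mathcal O$ is
covered by the products with $D'$ of the charts for $F$.

Now represent $\pt$ by the product of the point class of $F$ with a generator of
$H^2_c(D')$. Its pullback under $\ev_1$ is compactly supported in $\mathcal O$.
On $U$, the class $\gamma_i$ is the pullback of $\iota^*\gamma_i$. The virtual
integral therefore splits as a product, and the factor coming from $D'$ is $1$.
\end{proof}

\subsection{The class of the hypersurface in the universal cover}

\begin{coro}\label{nonzero}
If $F$ is rationally connected, then there are a class $A$ with $A\cdot F=0$, and
classes $\alpha_3,\dots,\alpha_m\in H^*(X)$, such that
$\langle\pt,[\omega]^{n-1},\alpha_3,\dots,\alpha_m\rangle^X_A\neq0$.
\end{coro}

\begin{proof}
The normal bundle is trivial, so the Chern classes of $X$ restrict to those of
$F$. Hence the insertions in Definition \ref{defrc} extend to $X$. The class
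$[\omega]^{n-1}$ restricts to a positive multiple of the point class of $F$.
Group the terms of the sum in Definition \ref{defrc} according to $A=\iota_*B$.
One of the groups has non-zero sum, and $A\cdot F=0$ because $F$ can be pushed
off itself. We conclude by Proposition \ref{compare}.
\end{proof}

If $F$ is simply connected, then $U$ lifts to $\tX$. We fix a lift
$\tilde U=\tF\times D$.

\begin{prop}\label{invariant}
If $F$ is rationally connected and simply connected, then the class
$[\tF]\in H_{2n-2}(\tX)$ is non-zero and $\pi$-invariant.
\end{prop}

\begin{proof}
Apply Proposition \ref{swept} to the invariant given by Corollary \ref{nonzero}.
The resulting class $\kappa$ is $\pi$-invariant by (i), and non-zero by (ii). Let
$K\subset\tilde U$ be a closed ball. By Lemma \ref{trap}, a stable map whose
first marked point lies in $p(K)$ is contained in $U$. Hence
$S(K)\subset\tilde U$. By (iii), $\kappa$ is a multiple of $[\tF]$.
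\end{proof}

\section{The fundamental group}\label{s4}

\subsection{Invariant classes of codimension $2$}

We need the following characterization of surface groups.

\begin{thm}[\cite{bowditch}]\label{bowditch}
Let $\Gamma$ be a group of type $FP_2$ over a field $\mathbb F$, for instance a
finitely presented group. If $H^2(\Gamma;\mathbb F\Gamma)$ contains a
$1$-dimensional $\Gamma$-invariant subspace, then $\Gamma$ is virtually a surface
group.
\end{thm}

Let $R$ be a commutative ring. Since $X$ is compact, we have
$H^*(X;R\pi)=H^*_c(\tX;R)$. Under this identification the action of $\pi$ that
remains on the left hand side is the action by deck transformations (see
\cite{brown}, Chapter VIII). A $K(\pi,1)$ is obtained from $X$ by attaching cells
of dimension at least $3$, and $\pi_2(X)=H_2(\tX;\Z)$. Therefore
$H^1(\pi;R\pi)=H^1_c(\tX;R)$, and
\begin{equation}\label{hopf}
H^2(\pi;R\pi)=\{u\in H^2_c(\tX;R)\,:\,u(S)=0\text{ for all }S\in H_2(\tX;\Z)\}.
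\end{equation}

\begin{lemma}\label{fromgroup}
If $\pi$ is infinite, every $\pi$-invariant class $u\in H^2_c(\tX;R)$ belongs to
$H^2(\pi;R\pi)$.
\end{lemma}

\begin{proof}
Let $S$ be a $2$-cycle in $\tX$. By invariance $u(S)=u(gS)$ for all $g\in\pi$.
For all but finitely many $g$, the cycle $gS$ is disjoint from the support of a
fixed cocycle representing $u$. So $u(S)=0$, and we apply (\ref{hopf}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{swept} there is a non-zero invariant class in
$H_{2n-2}(\tX)$. The deck transformations preserve the orientation, so its
Poincar\'e dual is a non-zero invariant class in $H^2_c(\tX)$. If $\pi$ is
infinite, this class spans an invariant line in $H^2(\pi;\R\pi)$, by Lemma
\ref{fromgroup}. Theorem \ref{bowditch} gives the conclusion.
\end{proof}

Part (i) of Theorem \ref{A} follows from Theorem \ref{C} and Corollary
\ref{nonzero}.

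\subsection{Torsion and the Todd genus}

Let $Y$ be an almost complex manifold, not necessarily compact, and let
$v\in H^2_c(Y;\Z)$. Define
\[
t(v):=\int_Y\mathrm{td}(Y)\,(1-e^{-v}).
\]
The class $v$ is dual to a closed submanifold $S$ of codimension $2$, namely the
zero set of a transverse section of a line bundle trivialized outside a compact
set. The normal bundle of $S$ has Chern class $v|_S$. Thus $S$ is stably complex,
and $t(v)=\Td(S)$. In particular $t(v)$ \textit{is an integer}.

For the rest of this subsection $F$ is a simply connected, rationally connected
hypersurface with trivial normal bundle. We denote by $u\in H^2_c(\tX;\Z)$ the
Poincar\'e dual of $\tF$, so that $t(u)=\Td(F)$.

\begin{lemma}\label{integral}
We have $H^1_c(\tX;R)=0$ for every ring $R$, and the integral class $u$ is
$\pi$-invariant.
\end{lemma}

\begin{proof}
By part (i) of Theorem \ref{A}, the group $\pi$ is finite or has one end. Hence
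$H^1_c(\tX;R)=H^1(\pi;R\pi)=0$. Taking $R=\Z/k$, the Bockstein sequence shows
that $H^2_c(\tX;\Z)$ has no torsion. By Proposition \ref{invariant}, $g^*u-u$ is
a torsion class for each $g\in\pi$, so it vanishes.
\end{proof}

\begin{prop}\label{torsion}
The order of every finite cyclic subgroup of $\pi$ divides $\Td(F)$.
\end{prop}

\begin{proof}
Let $G\subset\pi$ be finite cyclic, and let $Y=\tX/G$. This is an almost complex
manifold. Consider the Cartan--Leray spectral sequence
\[
H^i\big(G;H^j_c(\tX;\Z)\big)\Longrightarrow H^{i+j}_c(Y;\Z).
\]
The obstructions to descending the invariant class $u$ to $Y$ lie in
$H^2(G;H^1_c(\tX;\Z))$ and in $H^3(G;H^0_c(\tX;\Z))$. The first group vanishes by
Lemma \ref{integral}. The second one vanishes because $H^0_c(\tX;\Z)$ is either
$0$ or the trivial module $\Z$, and $H^3(G;\Z)=0$ for a cyclic group.

So $u$ is the pullback of a class $v\in H^2_c(Y;\Z)$, and
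$\Td(F)=t(u)=|G|\cdot t(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part (ii)]
Since $\Td(F)=1$, the group $\pi$ is torsion-free by Proposition \ref{torsion}.

If $\pi$ is finite, it is trivial. Take $\Sigma=S^2$, and let $f$ be the
projection $U\longrightarrow D$ followed by the collapse of $\partial D$,
extended by a constant. This map has the required properties.

Assume now that $\pi$ is infinite. It is a torsion-free finite extension of a
surface group, hence a Poincar\'e duality group of dimension $2$ (\cite{brown},
Section VIII.10). By \cite{eckmannmuller} and \cite{eckmannlinnell}, it is the
fundamental group of a closed aspherical surface $\Sigma$. Let
$f:X\longrightarrow\Sigma$ be a classifying map, and let
$\tilde f:\tX\longrightarrow\tilde\Sigma\cong\R^2$ be its lift, which is proper.

The group $H^2(\pi;\Z\pi)\cong\Z$ is generated by the pullback $u_0$ of a
generator of $H^2_c(\tilde\Sigma;\Z)$, and $\pi$ acts on it by the orientation
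character of $\Sigma$. By Lemmas \ref{integral} and \ref{fromgroup} we have
$u=ku_0$ for an integer $k\neq0$. As $u$ is invariant, $\Sigma$ is orientable.
Moreover $u_0^2=0$, so
\[
1=t(u)=k\,t(u_0).
\]
Hence $k=1$ for one of the two orientations of $\Sigma$. This says that $\tF$ is
homologous to a regular fiber of $\tilde f$. Projecting to $X$, we find that $F$
is homologous to a regular fiber of $f$.
\end{proof}

\subsection{Applications}

The first application concerns manifolds with cosymplectic boundary, such as the
components of the symplectic locus of a log-symplectic manifold.

\begin{coro}
Let $(F,\omega_F)$ be rationally connected and simply connected, with
$\Td(F)=1$. Let $(W,\omega)$ be a compact connected symplectic manifold with
boundary $S^1\times F$, on which $\omega$ restricts to the pullback of
$\omega_F$. Then $\pi_1(W)$ is a free group.
\end{coro}

\begin{proof}
Let $T$ be a torus with an open disc removed. Gluing $T\times F$ to $W$ along the
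boundary gives a closed symplectic manifold $X$, to which part (ii) of Theorem
\ref{A} applies.

Let $C\subset\pi_1(W)$ be the cyclic subgroup generated by the boundary circle.
If $C$ is infinite set $H=\langle a,b\rangle$, and if $C$ has order $k$ set
$H=\langle a,b\mid[a,b]^k\rangle$. In both cases $[a,b]$ generates a copy of $C$
in $H$, and $\pi_1(X)=\pi_1(W)*_CH$. So $\pi_1(W)$ injects into $\pi_1(X)$. It
has infinite index, because it lies in the kernel of a surjection onto $\Z^2$.
Subgroups of infinite index in a surface group are free.
\end{proof}

The second application describes how the answer depends on the normal bundle,
when $F$ is a projective space. Any finitely presented group occurs if the normal
bundle has degree $-1$, since one can blow up a point.

\begin{coro}
Let $F\subset X$ be a symplectic hypersurface, symplectomorphic to $\CP^{n-1}$
with a multiple of the Fubini--Study form, whose normal bundle has degree $d$. If
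$d=0$, then $\pi_1(X)$ is the fundamental group of a closed orientable surface.
If $d>0$, then $X$ is simply connected.
\end{coro}

\begin{proof}
The case $d=0$ is Theorem \ref{A}. If $d>0$, blow up $X$ along a smooth complex
hypersurface of degree $d$ in $F$, as in \cite{mcduffcontact}. This does not
change the fundamental group. The proper transform $F'$ is a symplectic
hypersurface with trivial normal bundle, and it is deformation equivalent to $F$.
Theorem \ref{A} gives a map $f$ from the blow-up to a surface $\Sigma$. A fiber
of the exceptional divisor is a sphere meeting $F'$ once, so $f$ has degree $1$
on it. Therefore $\Sigma=S^2$.
\end{proof}

\section{Minimal manifolds}\label{s5}

In this section we prove Theorem \ref{B}, and we work under its hypotheses. No
virtual classes are needed beyond Theorem \ref{A}. All cohomology groups now have
integer coefficients.

\subsection{The moduli space of lines}

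We take $J_F$ to be the standard complex structure of $\CP^{n-1}$. Shrinking $D$
if necessary, we choose $J$ to be the product structure on the closure of $U$,
and generic outside of it.

\begin{prop}
The space of unparametrized $J$-holomorphic spheres in the class $\ell$ is a
closed oriented manifold of dimension $4n-6$.
\end{prop}

\begin{proof}
Consider a stable map in the class $\ell$. By Lemma \ref{trap}, each of its
components has intersection number $0$ with $F$, and so does the simple curve
that it covers. By minimality every such non-constant curve has area at least
$\omega(\ell)$. Hence the stable map consists of one simple sphere, and the
moduli space is compact.

A sphere contained in the closure of $U$ is a line in a leaf. Its normal bundle
is $\mathcal O(1)^{n-2}\oplus\mathcal O$, so it is regular. Every other sphere has
an injective point in the region where $J$ is generic, so it is regular too
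(\cite{mcsa}). The dimension is $2n-6+2c_1(\ell)=4n-6$.
\end{proof}

Let $\M$ be the manifold of all lifts of these spheres to $\tX$. Let
$\rho:\CC\longrightarrow\M$ be the universal curve, which is an $S^2$-bundle, and
let $e:\CC\longrightarrow\tX$ be the evaluation map. The map $e$ is proper and
has relative dimension $2n-4$, so there is a push-forward $e_*$ in cohomology
lowering the degree by $2n-4$.

By Lemma \ref{trap}, the elements of $\M$ that meet $\tilde U$ are the lines in
the leaves. In particular any point $x_0\in\tF$ is a regular value of $e$, and
$e^{-1}(x_0)$ is the space of lines in $\tF$ through $x_0$. The submanifold
\[
Q:=\rho^{-1}\big(\rho(e^{-1}(x_0))\big)\subset\CC
\]
is the blow-up of $\tF$ at $x_0$, and $e$ maps it onto $\tF$ with degree $1$.

\begin{lemma}
There is a class $h\in H^2(\tX)$ that takes the value $1$ on every element
of $\M$.
\end{lemma}

\begin{proof}
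Let $N\subset H_2(\tX;\Z)$ be the subgroup of classes $S$ with $p_*S\cdot F=0$.
All of them are spherical. Subtracting multiples of a lifted line and using
minimality, we see that $\omega/\omega(\ell)$ takes integer values on $N$. The
quotient $H_2(\tX;\Z)/N$ is a subgroup of $\Z$, so $N$ is a direct summand. Thus
$\omega/\omega(\ell)$ extends from $N$ to a homomorphism
$H_2(\tX;\Z)\longrightarrow\Z$, which is the required class.
\end{proof}

Note that $h$ restricts to the hyperplane class of $\tF$.

\subsection{The cohomology of the universal cover}

Define operators $\partial$ on $H^*(\CC)$ and $T$ on $H^*(\tX)$ by
\[
\partial:=\rho^*\rho_*,\qquad T:=e_*\,\partial\,e^*.
\]
The operator $T$ lowers the degree by $2n-2$.

\begin{lemma}\label{identity}
For all $x\in H^*(\tX)$,
\begin{equation}\label{main}
x=\sum_{i=0}^{n-1}h^i\,T(h^{n-1-i}x)
-e_*\big(\partial e^*(h^n)\cdot\partial e^*x\big).
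\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=e^*h$. It has degree $1$ on the fibers of $\rho$. By the Leray--Hirsch
theorem every class $y\in H^*(\CC)$ is uniquely of the form $a+\eta b$, with $a$
and $b$ pulled back from $\M$. Then $\partial y=b$. Setting
$\bar\eta:=\partial(\eta^2)-\eta$, we get
\[
\partial(\eta y)=a+\partial(\eta^2)\,b=y+\bar\eta\,\partial y .
\]
By induction on $k$, it follows that
\[
\partial(\eta^ky)=\partial(\eta^k)\,y+\bar\eta^k\,\partial y,\qquad
\partial(\eta^k)=\sum_{i=0}^{k-1}\eta^i\bar\eta^{k-1-i}.
\]
Therefore
\[
\sum_{i=0}^{n-1}\eta^i\,\partial(\eta^{n-1-i}y)
=\theta\,y+\partial(\eta^n)\,\partial y,
\qquad\text{where }\theta:=\sum_{i=0}^{n-1}\eta^i\,\partial(\eta^{n-1-i}).
\]
Take $y=e^*x$ and apply $e_*$. By the projection formula we obtain (\ref{main}),
except that its left hand side is multiplied by $e_*\theta\in H^0(\tX)=\Z$.

This integer is the integral of $\theta$ over $e^{-1}(x_0)$. The class $\eta$
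restricts to zero there, so only the term with $i=0$ contributes, and
\[
e_*\theta=\int_{e^{-1}(x_0)}\partial(\eta^{n-1})=\int_Q\eta^{n-1}
=\int_{\tF}h^{n-1}=1 . \qedhere
\]
\end{proof}

\begin{prop}\label{cohomology}
If $\pi$ is infinite, then $1,h,\dots,h^{n-1}$ is a basis of $H^*(\tX)$. If $\pi$
is trivial, then the classes $h^i$ and $uh^i$, for $0\leq i\leq n-1$, form a
basis of $H^*(X)$.
\end{prop}

\begin{proof}
For degree reasons $T$ vanishes below degree $2n-2$, and maps $H^{2n-2}(\tX)$ to
$H^0(\tX)$. It maps $H^{2n-1}(\tX)$ to $H^1(\tX)=0$.

If $\pi$ is infinite, then $H^{2n}(\tX)=0$. So $T$ takes values in $H^0(\tX)$,
and $h^n=0$. By (\ref{main}) the classes $1,h,\dots,h^{n-1}$ span $H^*(\tX)$.
They are independent, as one sees by restricting to $\tF$.

If $\pi$ is trivial, then $\partial e^*(\pt)$ is dual to $Q$, and $T(\pt)=u$.
Since $h^n$ is a multiple of $\pt$, the last term of (\ref{main}) is dual to a
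cycle contained in $e(Q)=F$. Hence it is a combination of the classes $uh^i$. By
(\ref{main}), the classes $h^i$ and $uh^i$ span $H^*(X)$. In a linear relation
among them, the coefficients of the $h^i$ vanish by restriction to $F$. The
remaining coefficients vanish because $uh^{n-1}=\pt$.
\end{proof}

\subsection{The homotopy type}

\begin{proof}[Proof of Theorem \ref{B}]
Let $f:X\longrightarrow\Sigma$ be the map constructed in the proof of Theorem
\ref{A}, and let $\Phi$ be its homotopy fiber. We first show that
$\Phi\simeq\CP^{n-1}$.

If $\pi$ is infinite, then $\Sigma$ is aspherical and $\Phi\simeq\tX$. By
Proposition \ref{cohomology}, the inclusion $\tF\subset\tX$ is an isomorphism on
integral cohomology, hence on integral homology. Both spaces are simply
connected, so it is a homotopy equivalence.

If $\pi$ is trivial, then $\Sigma=S^2$. The map $f$ is constant on $F$, which
gives a map $F\longrightarrow\Phi$. The class $u=f^*\pt$ is primitive, so $f$ is
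surjective on $\pi_2$, and $\Phi$ is simply connected. By Proposition
\ref{cohomology}, $H^*(X)$ is a free module over $H^*(S^2)$. The
Eilenberg--Moore spectral sequence then gives
$H^*(\Phi)=H^*(X)/(u)=H^*(F)$. Again $F\longrightarrow\Phi$ is a homotopy
equivalence.

Thus $X$ is homotopy equivalent to the total space of a fibration over $\Sigma$
with fiber $\CP^{n-1}$. The monodromy preserves the class of $\omega$, so it acts
trivially on $H^2(\CP^{n-1})$, and it is homotopic to the identity. The fibration
is therefore classified by an element of $H^2(\Sigma;\pi_1(\mathcal H))$, where
$\mathcal H$ is the identity component of the space of self-maps of $\CP^{n-1}$.
The inclusion $PU(n)\longrightarrow\mathcal H$ is an isomorphism on $\pi_1$
(\cite{sasao}). So the fibration is fiber homotopy equivalent to a
$PU(n)$-bundle. Over an oriented surface every such bundle is the
projectivization of a complex vector bundle.
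\end{proof}

\end{document}
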